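\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\newtheorem*{notations}{Notations}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\LA}{\mathscr{A}}
\newcommand{\LB}{\mathscr{B}}
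\newcommand{\fc}{\mathfrak{c}}

\title{Extinction in a Fluctuating Environment:\\ How sharp is Lande's power law?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider multi-species population processes of size of order $K$ whose rates are driven by a finite Markov environment. Suppose that a species grows on average when it is rare, but declines during a run of bad conditions. Lande's law then predicts that its mean lifetime is a power of $K$. For individual-based models with several types, this was known with logarithmic precision, for monotone epidemic models. We prove the law in its sharp form: the mean time to the first extinction is equivalent to $K^p/\fc$, and the rescaled time is asymptotically exponential. We also determine which species is lost. There may be any number of types and no monotonicity is needed. We assume that species become rare one at a time, that the remaining community forgets its initial state, and that the large-population limit has a unique stationary law, whose support reaches the extinction set. The constant $\fc$ is an average with respect to this law. The results apply to multigroup SIS epidemics, to SIRS epidemics and to Lotka--Volterra competition.
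\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Context and setting}

How long a population lasts depends on the size $K$ of its habitat and on the kind of randomness it is exposed to. In a constant environment, a viable population can only die out through a coincidence of many individual deaths, and its lifetime is exponentially large in $K$ \cite{ccm1,ccm2}. In a fluctuating environment, a bad period of length of order $\log K$ is enough, so the lifetime should only be a power of $K$. This prediction, due to Leigh \cite{leigh} and Lande \cite{lande}, is one of the basic rules of conservation biology. It comes from one-dimensional diffusion approximations; see \cite{om} for a review and \cite{hqsy} for rigorous estimates on such diffusions. Real populations are made of individuals of several types which interact with other species, and the combined effect of the two kinds of noise on such models is among the open problems discussed in \cite{schreiber}. Does the power law hold for them, and is it a true asymptotic equivalence?

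The best result we know of is due to Prodhomme and Strickler \cite{ps}. It concerns multitype SIS epidemics, whose vector fields are cooperative and sublinear. They identified an exponent $p$ such that the mean extinction time is $K^{p+o(1)}$, and they showed that the limit points of the quasi-stationary distributions are stationary for the large-population limit. We will remove the factor $K^{o(1)}$, identify the constant, and obtain the law of the extinction time. We do so in a class of models which also contains non-monotone epidemics and competing species.

The model is the following. There are $d$ types of individuals and a finite set $E$ of environments. When the numbers of individuals form the vector $Kx\in\Z_+^d$ and the environment is $\xi$, this vector jumps by $\ell$ at rate $K\beta_\ell(x,\xi)$, where $\ell$ ranges over a finite subset of $\Z^d$. The environment jumps to $\xi'$ at rate $Q_{\xi\xi'}(x)$. The process $(X^K_t,\xi^K_t)$ of densities and environment has generator
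\[
\LL_Kf(x,\xi)=K\sum_\ell\beta_\ell(x,\xi)\big(f(x+\ell/K,\xi)-f(x,\xi)\big)+\sum_{\xi'}Q_{\xi\xi'}(x)f(x,\xi').
\]
Its limit as $K\to+\infty$ is a piecewise deterministic process, which we call the \emph{macroscopic process}. It has generator
\[
\LL f=\langle F,\nabla f\rangle+Q(x)f,\qquad F(x,\xi)=\sum_\ell\ell\,\beta_\ell(x,\xi).
\]

We single out finitely many \emph{species at risk}, indexed by $a$. Species $a$ consists of a set $I_a$ of types and has density $|x|_a=\sum_{i\in I_a}x_i$. The first extinction time is
\[
T_0=\inf\{t\ge0:|X^K_t|_a=0\text{ for some }a\}.
\]
The assumptions of Subsection \ref{sec:hyp} provide a compact trapping region $\cX$. We set
\[
\cF_a=\cX\cap\{|x|_a=0\},\qquad \cX_+=\cX\setminus\bigcup_a\cF_a,\qquad T=\inf\{t\geq 0:X^K_t\notin\cX_+\}.
\]
When $\cX$ is the whole state space, we have $T=T_0$. In general the two times will differ with exponentially small probability.

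To describe species $a$ when it is rare, write $x=(u,y)$, where $u=(x_i)_{i\in I_a}$ and $y$ collects the other densities (the \emph{residents}). Write $\ell=(\ell',\ell'')$ in the same way. Let $b_{\ell,i}(y,\xi)=\partial_{u_i}\beta_\ell(0,y,\xi)$ if $\ell'\neq0$, let $b_{\ell,i}=0$ otherwise, and put
\[
G(y,\xi)=\sum_\ell\ell''\beta_\ell(0,y,\xi),\qquad A_{ji}(y,\xi)=\sum_\ell\ell'_j\,b_{\ell,i}(y,\xi),\quad i,j\in I_a.
\]
Let $(\xi_t)$ be the chain with generator $Q(0,y)$, which will not depend on $y$. Define $Y_t=Y_t(y)$ and $M_t=M_t(y)$ by
\begin{equation}\label{lin}
\dot Y_t=G(Y_t,\xi_t),\quad Y_0=y,\qquad \dot M_t=A(Y_t,\xi_t)M_t,\quad M_0=\mathrm{Id}.
\end{equation}
Let $(Z_t)$ be the branching process in random environment in which an individual of type $i$ is replaced by the family $\ell'+\ve_i$ at rate $b_{\ell,i}(Y_t,\xi_t)$, where $\ve_i$ is the $i$th basis vector. We denote by $q_a(n,y,\xi)$ its extinction probability when $(Z_0,Y_0,\xi_0)=(n,y,\xi)$. The invasion rate and the moment exponent of the species are
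\begin{equation}\label{exponents}
\Lambda_a=\lim_{t\to\infty}\frac1t\,\E_\xi\log|M_tu|,\qquad g_a(s)=\lim_{t\to\infty}\frac1t\log\E_\xi|M_tu|^{-s}.
\end{equation}
Here $|\cdot|$ is the $\ell^1$-norm and $u$ is a non-zero nonnegative vector. We will see that these limits exist and do not depend on $(u,y,\xi)$. Finally, let
\[
p_a=\sup\{s>0:g_a(s)<0\},\qquad p=\min_ap_a.
\]

\subsection{Main results}

Let $\Pi$ be the set of stationary laws of the macroscopic process carried by $\cX_+\times E$. Let $\chi_a$ be a smooth cutoff equal to $1$ near $\cF_a$, and put
\[
f^K_a(x,\xi)=\chi_a(x)\,q_a(Ku,y,\xi),\qquad f^K=\sum_af^K_a.
\]
The function $f^K$ measures the risk of an early extinction. It is bounded away from $1$ on the states of $\cX_+$, and it is small when every species at risk has many individuals. The cutoffs and the class of admissible initial laws are specified in Subsection \ref{sec:hyp}.

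\begin{theorem}\label{thm:main}
Assume \ref{H1}--\ref{H6}. Uniformly over admissible initial laws $\mu$, we have $\PP_\mu(T\neq T_0)\le\e^{-cK}$ for some $c>0$ and all large $K$, and
\begin{equation}\label{order}
\E_\mu[T]=\Theta(K^p).
\end{equation}
Assume moreover that $\Pi$ has a single element $\pi$. Let $\fc_a=\fc_a(\pi)$ be given by \eqref{relation} below, and let $\fc=\sum_{a:p_a=p}\fc_a$. Then $\fc\in(0,\infty)$ and, uniformly over admissible $\mu$,
\begin{align}
\E_\mu[T]&=\big(1-\mu(f^K)\big)\,\frac{K^p}{\fc}\,\big(1+o(1)\big),\label{mean}\\
\PP_\mu(T>tK^p)&=\big(1-\mu(f^K)\big)\,\e^{-\fc t}+o(1)\qquad\text{for each }t>0.\label{law}
\end{align}
If in addition the initial densities of the species at risk are bounded below independently of $K$, then for each $a$ with $p_a<\infty$
\begin{equation}\label{loser}
\PP_\mu\big(X^K_T\in\cF_a\big)=\Big(\frac{\fc_a}{\fc}+o(1)\Big)K^{p-p_a}.
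\end{equation}
\end{theorem}

Thus the power law has neither a logarithmic correction nor an oscillating prefactor. By \eqref{loser}, the species which is lost is, with high probability, one with the smallest exponent $p_a$. The same formula gives the small probability of any other outcome with $\fc_a>0$. No mixing estimate is required of the macroscopic process.

Recall that a quasi-stationary distribution (qsd) is a law $\nu_K$ such that $\PP_{\nu_K}((X^K_t,\xi^K_t)\in\cdot\,,T>t)=\e^{-\lambda_0(K)t}\nu_K$ for all $t\geq0$. One exists by the Perron--Frobenius theorem.

\begin{corollary}\label{cor:qsd}
Assume \ref{H1}--\ref{H6} with $W\equiv-1$, so that $\cX$ is the whole state space, and assume that $\Pi=\{\pi\}$. Then any family of qsd's converges weakly to $\pi$, and $K^p\lambda_0(K)\to\fc$.
\end{corollary}

\begin{notations}
We write $\mu(f)=\int f\dd\mu$. The letters $c$ and $C$ denote positive constants which may change from line to line and do not depend on $K$ or on the initial law. The relations $f\asymp g$ and $f=\Theta(g)$ both mean $cg\le f\le Cg$. Statements involving $K$ are meant for $K$ large enough.
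\end{notations}

\subsection{A ``fluctuation-extinction'' relation}

The constant $\fc_a$ describes a rare event of the microscopic process. It is nevertheless a stationary average of the macroscopic one.

\begin{theorem}\label{thm:relation}
Assume \ref{H1}--\ref{H5}, and let $p_a<\infty$.
\begin{enumerate}[(i)]
\item For $u\neq0$, the limit $H_a(u,y,\xi)=\lim_{\lambda\to\infty}\lambda^{p_a}q_a(\lfloor\lambda u\rfloor,y,\xi)$ exists. It is positive, smooth, and homogeneous of degree $-p_a$ in $u$.
\item For every $\pi\in\Pi$, the integral
\begin{equation}\label{relation}
\fc_a(\pi)=\int\LL(\chi_aH_a)\dd\pi
\end{equation}
converges absolutely, does not depend on $\chi_a$, and is nonnegative. It is positive if and only if the support of $\pi$ meets $\cF_a\times E$.
\end{enumerate}
\end{theorem}

The method comes from the work of Chazottes, Collet, Mart\'inez and M\'el\'eard on resilience \cite{ccmm}. These authors use the identity $\nu_K(\LL_Kf)=-\lambda_0(K)\nu_K(f)$ twice. Applied to Lyapunov functions, it bounds the moments of the qsd. Applied to functions on which the linearized generator acts explicitly, it yields a fluctuation-dissipation relation, with a Taylor remainder that is controlled by those moments.

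They linearize at an attracting fixed point. We linearize at the extinction set, where the linearized generator is the generator $\LB$ of the branching process. For a single species without residents, the choice $f=1-q$ and the equation $\LB q=0$ give
\[
\lambda_0(K)\,\nu_K(1-q)=\nu_K\big((\LL_K-\LB)q\big).
\]
This time only the Taylor remainder is left. It is $\cO(K^{-p}|x|^{1-p})$, whereas the first use of the identity bounds $\nu_K(|x|^{-s})$ for all $s<p$. One can therefore multiply by $K^p$ and pass to the limit, which leads to \eqref{relation}.

Several other ideas are borrowed. Formula \eqref{relation} is of the same nature as Goldie's formula \cite{goldie} for the constant in Kesten's theorem \cite{kesten}. For one type in an i.i.d.\ environment, the power decay of the extinction probability was studied by Grey and Lu \cite{greylu}. Lyapunov functions built from moment exponents appear in \cite{bs88} and in \cite{ps}. The proof of Proposition \ref{prop:liouville} adapts the classical argument for the Choquet--Deny theorem \cite{cd}.

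\subsection{Standing assumptions}\label{sec:hyp}

The densities lie in a closed convex set $\cP\subset\R_+^d$ with non-empty interior. The functions $\beta_\ell$ and $Q$ are $C^\infty$ on $\R^d$. On $\cP$, the $\beta_\ell$ are nonnegative and $Q(x)$ is a Markov generator. The parameter $K$ ranges over an unbounded set of values for which no jump of positive rate leaves $\cP\cap K^{-1}\Z^d$. Assumptions \ref{H2}--\ref{H5} are made for each species at risk.

\begin{enumerate}[label=\textbf{H.\arabic*}]
\item\label{H1} Trapping region. There is $W\in C^\infty(\R^d)$ such that $\cX=\cP\cap\{W\le0\}$ is compact and forward invariant under each field $F(\cdot,\xi)$, and $\langle F(\cdot,\xi),\nabla W\rangle<0$ on $\cP\cap\{W=0\}$.
\item\label{H2} One rare species at a time. The sets $\cF_a$ are non-empty and pairwise disjoint. There is a compact convex set $\cY_a$ with non-empty interior such that $y\in\cY_a$ for all $(u,y)\in\cP$ in some open neighborhood of $\cF_a$. (If there are no residents, $\cY_a$ is a point.)
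\item\label{H3} Branching at low density. The matrix $Q(0,y)$ is irreducible and does not depend on $y\in\cY_a$. For all $(y,\xi)\in\cY_a\times E$:
\begin{itemize}
\item $\beta_\ell(0,y,\xi)=0$ if $\ell'\neq0$;
\item $b_{\ell,i}\ge0$, and $b_{\ell,i}=0$ unless $\ell'+\ve_i\ge0$;
\item the death rate $\sum_{\ell:\ell'=-\ve_i}b_{\ell,i}$ of each type $i\in I_a$ is positive;
\item $A(y,\xi)$ is irreducible (this is no restriction if $I_a$ has one element).
\end{itemize}
\item\label{H4} The residents forget their initial state. There are $C,\gamma>0$ such that, for every piecewise constant path $(\xi_t)$, all $y\in\cY_a$ and all $t\ge0$, we have $Y_t(y)\in\cY_a$ and $|D_yY_t(y)|\le C\e^{-\gamma t}$.
\item\label{H5} Invasion. $\Lambda_a>0$.
\item\label{H6} The environment can cause extinction. We have $p<\infty$, and the support of each $\pi\in\Pi$ meets $\cF_a\times E$ for some $a$ with $p_a=p$.
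\end{enumerate}

The cutoffs $\chi_a$ take values in $[0,1]$, and have disjoint supports contained in the neighborhoods of \ref{H2}. We fix $\eta\in(0,1)$. An initial law is \emph{admissible} if it is carried by states with $x\in\cX_+$ and $W(x)\le-\eta$.

If $Q$ is constant, the support of a stationary law is invariant under switching and under all the flows. The second part of \ref{H6} then holds as soon as some sequence of environments drives each initial state arbitrarily close to a set $\cF_a$ with $p_a=p$. This part of \ref{H6} cannot be dropped; see Remark \ref{rem:necessary}. Communities in which several species can be rare at once, and the critical case $\Lambda_a=0$, are not treated here.

\subsection{Three examples}\label{sec:examples}

In these examples $Q$ is constant and irreducible, and a bar denotes the average with respect to its stationary law. The claims are checked in Appendix \ref{app:examples}.

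\smallskip
\noindent\emph{Multigroup SIS epidemics.} There are $d$ groups of size $K$. In group $i$, infections occur at rate $K(1-x_i)\sum_jB_{ij}(\xi)x_j$ and recoveries at rate $K\mathsf d_i(\xi)x_i$. Each matrix $B(\xi)$ is nonnegative, non-zero and irreducible, and $\mathsf d_i>0$. This is the basic instance of the model of \cite{ps}. If $\Lambda>0$ and $p<\infty$, all the conclusions of Theorem \ref{thm:main} and Corollary \ref{cor:qsd} hold.

\smallskip
\noindent\emph{SIRS epidemics.} Let $u$ and $y$ be the fractions of infected and immune individuals in a population of size $K$. Infection, recovery and loss of immunity occur at rates $KB(\xi)u(1-u-y)$, $Ku$ and $K\omega y$, with $\omega>0$. Take two environments with $B(1)>1>B(2)>0$ and $\overline B>1$. This system is not monotone. The same conclusions hold, with
\[
p=\frac{Q_{21}}{1-B(2)}-\frac{Q_{12}}{B(1)-1}.
\]

\smallskip
\noindent\emph{Lotka--Volterra competition.} There are two species, both at risk. An individual of species $i$ gives birth at rate $B_i(\xi)$ and dies at rate $\mathsf d_i(\xi)+\alpha_{i1}x_1+\alpha_{i2}x_2$, where $\alpha_{ij}>0$, $\mathsf d_i\geq0$ and $r_i=B_i-\mathsf d_i>0$. Put
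\[
\rho_1=r_1-\frac{\alpha_{12}}{\alpha_{22}}\,r_2,\qquad\rho_2=r_2-\frac{\alpha_{21}}{\alpha_{11}}\,r_1.
\]
Assume that $\overline\rho_1,\overline\rho_2>0$, and that at least one of $\rho_1,\rho_2$ takes a negative value. Then $g_i(s)$ is the principal eigenvalue of $Q-s\,\mathrm{diag}(\rho_i)$. For initial densities in a compact subset of $(0,\infty)^2$, we have $\E[T_0]\sim K^p/\fc$, the law of $T_0/K^p$ tends to the exponential law with parameter $\fc$, and \eqref{loser} holds. If $p_1<\infty$, then
\begin{equation}\label{lv}
H_1=x_1^{-p_1}x_2^{\,p_1\alpha_{12}/\alpha_{22}}h_1(\xi),\qquad\fc_1=p_1\,\frac{\det\alpha}{\alpha_{22}}\int x_1H_1\dd\pi>0,
\end{equation}
where $h_1$ is a positive null vector of $Q-p_1\mathrm{diag}(\rho_1)$. The formulas for species $2$ are symmetric.

\subsection{Organization of the paper}

Section \ref{sec:rare} deals with a rare species and proves part (i) of Theorem \ref{thm:relation}. Section \ref{sec:moments} bounds negative moments of occupation measures and of stationary laws. Section \ref{sec:proofs} combines the two to prove the remaining statements. Appendix \ref{app:distortion} contains the proof of a distortion estimate, and Appendix \ref{app:examples} treats the examples.

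\section{Negative moments and extinction probability of a rare species}\label{sec:rare}

In Sections \ref{sec:rare} and \ref{sec:moments} we assume \ref{H1}--\ref{H5}. In this section we fix a species and drop the index $a$. In particular $p$ stands for $p_a$, and may be infinite.

\subsection{Negative moments of the linearized process}

Let $\Omega=(\R_+^I\setminus\{0\})\times\cY\times E$. The off-diagonal entries of $A$ are nonnegative, so $M_t$ has nonnegative entries. Moreover $\e^{-Ct}|u|\le|M_tu|\le\e^{Ct}|u|$. The process $(M_tu,Y_t,\xi_t)$ on $\Omega$ has a semigroup $(S_t)$ with generator
\[
\LA f=\langle Au,\nabla_uf\rangle+\langle G,\nabla_yf\rangle+Q(0,y)f.
\]
It stays in a compact subset of $\Omega$ on bounded time intervals, so Dynkin's formula holds for every $C^1$ function.

For $s>0$, let $\cS_s$ be the space of smooth functions on $\Omega$ such that
\[
|D_u^jD_y^kf|\le C_{jk}|u|^{-s-j}\qquad\text{for all }j,k\ge0.
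\]
By Ascoli's theorem, a sequence which is bounded in $\cS_s$ has a subsequence which converges \emph{smoothly}, that is, locally uniformly with all derivatives.

The next estimate is proved in Appendix \ref{app:distortion}.

\begin{lemma}\label{lem:distortion}
Fix a path of the environment and $t\ge0$. Let $w_i(y)=|M_t(y)\ve_i|$. Let $v_i(y)$ be the probability, given the path, that $Z_t\neq0$ when $(Z_0,Y_0)=(\ve_i,y)$. For each $k\ge0$ there is $C_k$, independent of the path and of $t$, such that for all $i,j\in I$ and $y,\tilde y\in\cY$
\[
|D_y^kw_i(y)|\le C_kw_j(\tilde y),\qquad|D_y^kv_i(y)|\le C_kv_j(\tilde y).
\]
\end{lemma}

\begin{proposition}\label{prop:linear}
The limits \eqref{exponents} exist and do not depend on $(u,y,\xi)$. We have $p>0$ and $g<0$ on $(0,p)$. If $p<\infty$, then $g(p)=0$ and $g>0$ on $(p,\infty)$. For each $s>0$ there is $V_s\in\cS_s$, homogeneous of degree $-s$ in $u$, such that $V_s\asymp|u|^{-s}$ and
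\[
\LA V_s\le-\tfrac12|u|^{-s}\ \text{ if }s<p,\qquad\LA V_s=0\ \text{ if }s=p,\qquad\LA V_s\ge|u|^{-s}\ \text{ if }s>p.
\]
\end{proposition}

\begin{proof}
We have $|M_tu|=\langle u,w\rangle$. By Lemma \ref{lem:distortion}, changing $y$ or the unit vector $u$ therefore changes $|M_t(y)u|$ by a bounded factor.

For the stationary environment, $\E\log|M_tu|$ is thus additive in $t$ up to a bounded error, so it equals $\Lambda t+\cO(1)$ for some $\Lambda$. Any two copies of the environment can be coupled so as to agree after a time of finite mean. Hence
\begin{equation}\label{logmean}
\E_\xi\log|M_t(y)u|=\Lambda t+\cO(1)\qquad\text{uniformly for }|u|=1.
\end{equation}

Let $\phi_s(u)=|u|^{-s}$. Let $\overline m(t)$ and $\underline m(t)$ be the supremum and the infimum of $S_t\phi_s/\phi_s$. By the Markov property, $\overline m$ is submultiplicative and $\underline m$ is supermultiplicative. The chain is in any prescribed state at time $1$ with probability at least $c$, so $\underline m(t+1)\ge c\,\overline m(t)$. Also $\underline m(t+1)\le C\underline m(t)$. Thus $\overline m\le C\underline m$. Fekete's lemma now shows that $g(s)$ exists and that
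\begin{equation}\label{twosided}
S_t\phi_s\asymp\e^{tg(s)}\phi_s\qquad\text{uniformly in }t\ge0.
\end{equation}
The function $g$ is finite, convex by H\"older's inequality, and vanishes at $0$. By \eqref{logmean} and \ref{H5}, there is $t$ such that $\E_\xi\log|M_tu|\ge1$ whenever $|u|=1$. For this $t$ we have $\overline m(t)\le1-s+\cO(s^2)$ as $s\to0$. Hence $g(s)<0$ for small $s>0$, and the claims on the sign of $g$ follow by convexity.

Lemma \ref{lem:distortion} gives $|D_u^jD_y^k\langle u,w\rangle^{-s}|\le C_{jk}|u|^{-j}\langle u,w\rangle^{-s}$. So the functions $\e^{-tg(s)}S_t\phi_s$ are bounded in $\cS_s$. For $s\neq p$, let $V_s=\int_0^tS_r\phi_s\dd r$. Then $\LA V_s=S_t\phi_s-\phi_s$, and by \eqref{twosided} it is enough to take $t$ large. For $s=p$, let $V_p$ be a smooth limit point of $t^{-1}\int_0^tS_r\phi_p\dd r$ as $t\to\infty$.
\end{proof}

\subsection{Harmonic functions}

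In this subsection $p<\infty$. We write $\Phi^\lambda(u,y,\xi)=\lambda^p\Phi(\lambda u,y,\xi)$. These dilations commute with $\LA$ and preserve the bounds defining $\cS_p$.

\begin{proposition}\label{prop:liouville}
If $\Phi\in\cS_p$ and $\LA\Phi=0$, then $\Phi$ is a multiple of $V_p$.
\end{proposition}

\begin{proof}
Fix $\xi_*\in E$. By \ref{H4}, the flow of $G(\cdot,\xi_*)$ has an equilibrium $y_*$ which attracts $\cY$ uniformly. Let $u_*$ be the Perron vector of $A_*=A(y_*,\xi_*)$ with $|u_*|=1$. Consider the ray $\mathcal R=\{(Ru_*,y_*,\xi_*):R>0\}$.

\smallskip\noindent\textbf{Step 1.} \emph{If $\Psi\ge0$ is smooth, satisfies $\LA\Psi=0$ and vanishes somewhere, then $\Psi=0$ on $\mathcal R$.}

Suppose that $\Psi(u,y,\xi)=0$. We have $S_t\Psi=\Psi$, and the environment stays at $\xi$ up to time $t$ with positive probability. So $\Psi(\cdot,\xi)$ vanishes along the forward orbit of $(u,y)$ in environment $\xi$. The equation $\LA\Psi=0$ then shows that $\Psi(u,y,\xi')=0$ whenever $Q_{\xi\xi'}(0,y)>0$. By irreducibility, the zero set of $\Psi$ has the form $\mathcal N\times E$, where $\mathcal N$ is relatively closed and is invariant under \eqref{lin} for every piecewise constant path.

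Since $g(p+1)>0>g(p/2)$, the trajectories issued from a given point of $\mathcal N$ reach arbitrarily small and arbitrarily large values of $|u|$. Their union is a connected subset of $\mathcal N$. Let $M_t^*,Y_t^*$ correspond to the constant environment $\xi_*$. For fixed $t$, the continuous function $(u,y)\mapsto|M_t^*(y)u|$ is comparable to $|u|$, so it takes every positive value on this subset. Hence, for all $R,t>0$, the set $\mathcal N$ contains a point $(M_t^*(y)u,Y_t^*(y))$ with $|M_t^*(y)u|=R$.

These points tend to $(Ru_*,y_*)$ as $t\to\infty$. Indeed, for fixed $t_1$ the propagator over $[t-t_1,t]$ tends to $\e^{t_1A_*}$ uniformly in $y$. For large $t_1$, this matrix maps the orthant into an arbitrarily thin cone around $u_*$. This proves Step 1.

\smallskip\noindent\textbf{Step 2.} Let $\Psi=\partial_\lambda\Phi^\lambda|_{\lambda=1}=p\Phi+\langle u,\nabla_u\Phi\rangle$. Then $\Psi\in\cS_p$, $\LA\Psi=0$, and
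\[
\Psi/V_p=\langle u,\nabla_u(\Phi/V_p)\rangle.
\]
Let $m=\sup\Psi/V_p$, and choose points $(u_k,y_k,\xi_k)$ along which the supremum is approached. After extraction, $\Phi^{|u_k|}$ converges smoothly to some $\Phi_\infty\in\cS_p$, and $(u_k/|u_k|,y_k,\xi_k)$ converges. Let $\Psi_\infty$ be associated with $\Phi_\infty$ as above. Step 1 applies to $mV_p-\Psi_\infty$. So, along $\mathcal R$, the derivative of the bounded function $\Phi_\infty/V_p$ with respect to $\log R$ is equal to $m$. This forces $m=0$.

The same argument for $-\Phi$ gives $\Psi=0$. Thus $\Phi/V_p$ is homogeneous of degree $0$, and attains its maximum and its minimum. By Step 1, both are equal to its value on $\mathcal R$.
\end{proof}

\subsection{The extinction probability}

The process $(Z_t,Y_t,\xi_t)$ has generator
\[
\LB f(n,y,\xi)=\sum_{\ell,i}n_ib_{\ell,i}(y,\xi)\big(f(n+\ell',y,\xi)-f(n,y,\xi)\big)+\langle G,\nabla_yf\rangle+Q(0,y)f.
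\]
Let $n_0=2\max|\ell|$. Taylor's formula gives
\begin{equation}\label{BA}
|\LB f-\LA f|\le C|n|^{-s-1}\qquad\text{for }f\in\cS_s,\ n\in\Z_+^I,\ |n|\ge n_0.
\end{equation}

As $t\to\infty$, the functions $v_i$ of Lemma \ref{lem:distortion} decrease to limits $v_i^\infty$. By Ascoli's theorem these limits are smooth and obey the same bounds. The first event in the life of the ancestor is its death with probability at least $c$, so $v_i^\infty\le1-c$. The random functions $U_i=-\log(1-v_i^\infty)$ are therefore bounded, and they obey the bounds of Lemma \ref{lem:distortion} too. By the branching property,
\begin{equation}\label{laplace}
q(u,y,\xi)=\E_\xi\big[\e^{-\langle u,U(y)\rangle}\big]
\end{equation}
for $u\in\Z_+^I$. We use this formula to define $q$ for all $u\in\R_+^I$.

We have $|D_u^jD_y^k\e^{-\langle u,U\rangle}|\le C|U|^j(1+|u||U|)^k\e^{-\langle u,U\rangle}$ and $|u||U|\le C\langle u,U\rangle$. Hence $q$ is smooth and
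\begin{equation}\label{qder}
|D_u^jD_y^kq(u,y,\xi)|\le C_{jk}|u|^{-j}q(u/2,y,\xi).
\end{equation}
The process $q(Z_t,Y_t,\xi_t)$ is a bounded martingale, so $\LB q=0$ at integer points. This martingale converges to the indicator of extinction, and $q\ge\e^{-C|u|}$. Consequently $|Z_t|\to\infty$ almost surely on survival.

The following result contains part (i) of Theorem \ref{thm:relation}.

\begin{proposition}\label{prop:q}
We have $q\in\cS_s$ for every finite $s\in(0,p]$, and $q(n,y,\xi)\le1-c$ for all integer vectors $n\neq0$. If $p<\infty$, there is $\kappa>0$ such that $q^\lambda$ converges smoothly to $H=\kappa V_p$ as $\lambda\to\infty$.
\end{proposition}

\begin{proof}
For an integer $R$, let $\tau_R$ be the first time at which $|Z_t|\le R$. The total size decreases by at most one at each jump. So, starting from $|n|\ge R$, we have $|Z_{\tau_R}|=R$ if $\tau_R<\infty$, and
\[
q(n,y,\xi)=\E\big[q(Z_{\tau_R},Y_{\tau_R},\xi_{\tau_R});\tau_R<\infty\big].
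\]
Let $V$ be a linear combination of the functions $V_s$ which is positive for $|n|\ge R$. At integer points with $|n|\ge R$, optional stopping gives
\begin{align}
q&\le\Big(\sup_{|n|=R}q/V\Big)V\qquad\text{if }\LB V\le0\text{ for }|n|>R,\label{upper}\\
q&\ge\Big(\inf_{|n|=R}q/V\Big)V\qquad\text{if }\LB V\ge0\text{ for }|n|>R.\label{lower}
\end{align}
For \eqref{lower} we used that $V$ vanishes at infinity and that $|Z_t|\to\infty$ on $\{\tau_R=\infty\}$.

If $s<p$, then \eqref{BA} shows that \eqref{upper} applies to $V_s$ for large $R$. If $p<\infty$, put $V^\pm=V_p\pm C_0V_{p+1}$ with $C_0$ large. By \eqref{BA}, we have $\LB V^-\le0\le\LB V^+$ for large $|n|$. Moreover $V^\pm/V_p\to1$ as $|n|\to\infty$. In all cases $q\le C|n|^{-s}$ at integer points, for finite $s\in(0,p]$. Since $q\le1$ and $q$ is non-increasing in $u$, this bound extends to real $u$. Then \eqref{qder} gives $q\in\cS_s$.

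In particular $U$ is not almost surely zero, whatever the initial environment. As the $U_i(y)$ are comparable to one another, \eqref{laplace} gives $q\le1-c$ at non-zero integer points.

Now let $p<\infty$. The family $(q^\lambda)$ is bounded in $\cS_p$. By \eqref{BA} and $\LB q=0$, we have $\LA q^\lambda=\cO(1/\lambda)$ at the points of $\lambda^{-1}\Z_+^I$, locally uniformly on $\Omega$. Every smooth limit point as $\lambda\to\infty$ is therefore annihilated by $\LA$. By Proposition \ref{prop:liouville} it equals $\kappa V_p$ for some $\kappa$.

Suppose that $q^{\lambda_k}\to\kappa V_p$. Apply \eqref{upper} to $V^-$ with $R=\lfloor\lambda_k\rfloor$, and let $k\to\infty$. We get $\limsup_{|n|\to\infty}q/V_p\le\kappa$. Any other limit point $\kappa'V_p$ thus satisfies $\kappa'\le\kappa$, and by symmetry $\kappa'=\kappa$. Finally, \eqref{lower} applied to $V^+$ shows that $\kappa>0$.
\end{proof}

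\section{Controlling time averages near the extinction set}\label{sec:moments}

\subsection{Occupation measures and Taylor remainders}

Let $\mu$ be admissible and let $z\in[0,1]$. Define the occupation measure $m$ and its mass $\theta$ by
\[
m(f)=\E_\mu\int_0^T\e^{-zt}f(X^K_t,\xi^K_t)\dd t,\qquad\theta=m(1).
\]
We assume that $\theta<\infty$, which is automatic if $z>0$. Only finitely many states can be visited up to time $T$, so Dynkin's formula gives, for every $f$,
\begin{equation}\label{identity}
\E_\mu\big[\e^{-zT}f(X^K_T,\xi^K_T)\big]=\mu(f)+m(\LL_Kf-zf).
\end{equation}
If $\mu$ is a qsd and $f$ vanishes outside $\cX_+$, this reduces to the identity used in \cite{ccmm}. We set
\[
P_a=\E_\mu\big[\e^{-zT};X^K_T\in\cF_a\big],\qquad P_{\rm out}=\E_\mu\big[\e^{-zT};X^K_T\notin\cX\big].
\]
The choice $f=1$ gives
\begin{equation}\label{mass}
z\theta+\sum_aP_a+P_{\rm out}=1.
\end{equation}

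\begin{lemma}\label{lem:out}
We have $P_{\rm out}\le\e^{-cK}(1+\theta)$.
\end{lemma}

\begin{proof}
Decreasing $\eta$ enlarges the class of admissible laws. We may thus assume that $\langle F,\nabla W\rangle\le-c$ on $\cX\cap\{W\ge-\eta\}$. Let $\psi=\exp(\varepsilon K\max(W,-\eta))$. If $x\in\cX_+$ and $W(x)\ge-\eta+C/K$, then
\[
\LL_K\psi=K\psi\,\big(\varepsilon\langle F,\nabla W\rangle+\cO(\varepsilon^2)+\cO(1/K)\big)\le0
\]
for a small fixed $\varepsilon>0$. At the other points of $\cX_+$ we have $\LL_K\psi\le CK\e^{-\varepsilon\eta K}$. Since $\mu(\psi)=\e^{-\varepsilon\eta K}$ and $\psi\ge1$ on $\cP\setminus\cX$, the bound follows from \eqref{identity}.
\end{proof}

For the rest of this section we fix a species $a$, and write $x=(u,y)$ and $n=Ku$. By compactness, there is $\delta>0$ such that $\chi_a=1$ on a neighborhood of $\cX\cap\{|u|\le\delta\}$. We will decrease $\delta$ when needed.

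\begin{lemma}\label{lem:taylor}
Let $f\in\cS_s$ and $\tilde f(x,\xi)=\chi_a(x)f(Ku,y,\xi)$. At the states of $\cX_+$ with $|n|\ge n_0$,
\begin{equation}\label{taylor}
\big|\LL_K\tilde f(x,\xi)-\chi_a(x)\LB f(n,y,\xi)\big|\le CK^{-s}|u|^{1-s}.
\end{equation}
For every finite $s\in(0,p_a]$, we have at all states of $\cX_+$
\begin{equation}\label{remainder}
|\LL_Kf^K_a|\le CK^{-s}|u|^{1-s}.
\end{equation}
\end{lemma}

\begin{proof}
If $|u|>\delta$, both terms on the left of \eqref{taylor} are $\cO(K^{-s})$. Suppose that $|u|\le\delta$. A jump with $\ell'\neq0$ has rate $\sum_in_ib_{\ell,i}+\cO(|n||u|)$, and it changes $\tilde f$ by
\[
f(n+\ell',y,\xi)-f(n,y,\xi)+\cO(|n|^{-s}/K)=\cO(|n|^{-s-1}).
\]
A jump with $\ell'=0$ has rate $K\beta_\ell(0,y,\xi)+\cO(|n|)$, and it changes $\tilde f$ by $\langle\ell'',\nabla_yf\rangle/K+\cO(|n|^{-s}/K^2)$. Lastly, $Q(x)=Q(0,y)+\cO(|u|)$. Since $|u|\ge1/K$, each of the resulting errors is $\cO(|u||n|^{-s})$. This proves \eqref{taylor}.

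For $f=q_a$ the same computation is valid when $1\le|n|<n_0$, because $q_a$ and its derivatives in $y$ are bounded up to $n=0$. As $\LB q_a=0$, we get \eqref{remainder}.
\end{proof}

\subsection{Moment estimates for the occupation measures}

\begin{proposition}\label{prop:moments}
For each $s\in(0,p_a)$ we have, uniformly in $\mu$ and $z$,
\[
m\big(|x|_a^{-s}\big)\le C\Big(\mu\big(|x|_a^{-s}\big)+\theta\Big).
\]
\end{proposition}

\begin{proof}
We apply \eqref{identity} to two functions. Let $\tilde V=\chi_a(x)V_s(Ku,y,\xi)$. By Proposition \ref{prop:linear}, \eqref{BA} and \eqref{taylor}, there is $n_1$ such that
\[
\LL_K\tilde V\le-\tfrac14|n|^{-s}+CK^{-s}\qquad\text{if }|n|\ge n_1.
\]
Choose $\varepsilon>0$ such that $V_s(n,y,\xi)\ge\varepsilon$ for $|n|\le n_1$. Then choose $n_2$ such that $V_s(n,y,\xi)<\varepsilon$ for $|n|>n_2$. Let $\varphi=\min(\tilde V,\varepsilon)$, with $\varphi=\varepsilon$ when $n=0$. Where $\tilde V\ge\varepsilon$ we have $\LL_K\varphi\le0$, and elsewhere $\LL_K\varphi\le\LL_K\tilde V$. Hence \eqref{identity} gives
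\begin{equation}\label{large}
\varepsilon P_a+\tfrac14\,m\big(|n|^{-s}\un_{\{|n|>n_2\}}\big)\le C\mu\big(|n|^{-s}\big)+CK^{-s}\theta.
\end{equation}

It remains to bound $m(|n|\le n_2)$. Let $\psi=\e^{-L|n|}$. If $|u|\le\delta$, then by \ref{H3} the size $|n|$ decreases by one at rate at least $c|n|$, and it changes at total rate at most $C|n|$. For a large fixed $L$ we get
\[
\LL_K\psi\ge\big(c(\e^L-1)-C\big)|n|\psi\ge2\psi.
\]
If $|u|>\delta$, then $\psi$ and $\LL_K\psi$ are exponentially small in $K$. This is also true of $\psi$ on $\cF_{a'}$ for $a'\neq a$. Using \eqref{identity}, $z\le1$ and Lemma \ref{lem:out}, we obtain
\[
\e^{-Ln_2}\,m(|n|\le n_2)\le m(\psi)\le P_a+\e^{-cK}(1+\theta).
\]
We combine this with \eqref{large} and multiply by $K^s$. The exponentially small term is absorbed because $\mu(|x|_a^{-s})\ge c$.
\end{proof}

\subsection{Moment estimates for the stationary laws}

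Near $\cF_a$, the two components of $F$ are $Au+\cO(|u|^2)$ and $G+\cO(|u|)$. So, for $f\in\cS_s$,
\begin{equation}\label{LA}
|\LL(\chi_af)-\chi_a\LA f|\le C|u|^{1-s}\qquad\text{on }\cX_+\times E.
\end{equation}
The same expansion shows that the macroscopic process, started in $\cX_+$, stays in a compact subset of $\cX_+$ on bounded time intervals. Integrating Dynkin's formula against $\pi\in\Pi$, we see that
\begin{equation}\label{stationary}
\pi(\LL f)=0\quad\text{if $f$ is $C^1$ on $\cX_+\times E$ and $f,\LL f\in L^1(\pi)$.}
\end{equation}

\begin{lemma}\label{lem:pimoments}
For $s\in(0,p_a)$ and $\pi\in\Pi$, we have $\pi(|x|_a^{-s})\le C$.
\end{lemma}

\begin{proof}
Let $V=\chi_aV_s$. By \eqref{LA}, $\LL V\le-\frac14|u|^{-s}+C$. Let $\varphi$ be smooth, concave and non-decreasing, equal to the identity on $[0,1]$ and constant on $[3,\infty)$. For $R>0$, the function $R\varphi(V/R)$ is constant near $\cF_a$. By concavity, its image under $\LL$ is at most $\varphi'(V/R)\LL V$. Thus \eqref{stationary} gives $\pi(\varphi'(V/R)|u|^{-s})\le4C$. We let $R\to\infty$.
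\end{proof}

\section{Fluctuation-extinction relation and extinction times}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:relation}}

Only part (ii) is left. Fix $s$ with $\max(p_a-1,0)<s<p_a$. By \eqref{LA}, we have $|\LL(\chi_aH_a)|\le C|u|^{1-p_a}\le C|u|^{-s}$, which is integrable by Lemma \ref{lem:pimoments}. Changing the cutoff adds to $\chi_aH_a$ a function which is smooth on $\cX$. By \eqref{stationary}, this does not change the integral. If the support of $\pi$ avoids $\cF_a\times E$, then $\chi_aH_a$ is integrable and \eqref{stationary} gives $\fc_a(\pi)=0$.

Suppose now that the support meets $\cF_a\times E$. Choose $\delta$ so that $\LL(\chi_aV_s)\le-\frac14|u|^{-s}$ for $|u|\le\delta$. For $R$ large, the function $\Phi=\chi_a(H_a-RV_s)$ satisfies
\[
\LL\Phi>0\ \text{ if }0<|u|\le\delta,\qquad\Phi\le0\ \text{ if }|u|>\delta,\qquad\Phi\to+\infty\ \text{ as }|u|\to0.
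\]
Let $\varphi$ be smooth and convex, with $\varphi(t)=0$ for $t\le0$ and $\varphi(t)=t-1$ for $t\ge2$. Then
\[
\LL\varphi(\Phi)\ge\varphi'(\Phi)\LL\Phi\ge0,
\]
and the last inequality is strict near $\cF_a$. Near $\cF_a$ we also have $\varphi(\Phi)-\chi_aH_a=-RV_s-1$. By Lemma \ref{lem:pimoments}, \eqref{stationary} applies to this difference. Therefore $\fc_a(\pi)=\pi(\LL\varphi(\Phi))>0$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Consider any sequence $K\to\infty$, admissible laws $\mu=\mu_K$, and numbers $z=z_K\ge0$ such that $\theta<\infty$ and $K^pz\to\zeta\in[0,\infty)$. For each $a$, put $\sigma_a=p_a$ if $p_a<\infty$, and $\sigma_a=p+1$ otherwise. Fix $s_a$ with $\max(\sigma_a-1,0)<s_a<\sigma_a$.

\smallskip\noindent\textbf{Step 1: the balance equation.} The function $f^K_a$ takes values in $[0,1]$, equals $1$ on $\cF_a$, and vanishes on $\cF_{a'}$ for $a'\neq a$. So \eqref{identity} gives
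\begin{equation}\label{Pa}
P_a=\mu(f^K_a)+m(\LL_Kf^K_a)-z\,m(f^K_a)+\cO(P_{\rm out}).
\end{equation}
By \eqref{remainder} and Proposition \ref{prop:moments}, we have for every $\varepsilon>0$
\begin{equation}\label{near}
m\big(|\LL_Kf^K_a|\un_{\{|x|_a\le\varepsilon\}}\big)\le C\varepsilon^{1+s_a-\sigma_a}K^{-\sigma_a}\Big(\mu\big(|x|_a^{-s_a}\big)+\theta\Big).
\end{equation}
The set $\cX$ is bounded and $\mu(|x|_a^{-s_a})\le K^{s_a}$. Hence
\begin{equation}\label{crude}
m(|\LL_Kf^K_a|)\le CK^{-\sigma_a}\theta+o(1).
\end{equation}
Since $f^K_a\le C(K|x|_a)^{-s_a}$, Proposition \ref{prop:moments} also gives $z\,m(f^K_a)\le Cz(1+K^{-s_a}\theta)$. We sum \eqref{Pa} over $a$ and use \eqref{mass} and Lemma \ref{lem:out}. The result is
\begin{equation}\label{balance}
1-\mu(f^K)=z\theta+\sum_{a:p_a=p}m(\LL_Kf^K_a)+o\big(1+K^{-p}\theta\big).
\end{equation}
The left-hand side is at least $c$ by Proposition \ref{prop:q}. The right-hand side is at most $CK^{-p}\theta+o(1)$ by \eqref{crude}. Therefore $\theta\ge cK^p$.

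\smallskip\noindent\textbf{Step 2: the limit of the occupation measures.} Extract a subsequence along which $m/\theta$ converges weakly to a law $\pi$ on $\cX\times E$. By Proposition \ref{prop:moments},
\begin{equation}\label{tight}
\theta^{-1}m\big(|x|_a^{-p/2}\big)\le C\big(K^{p/2}/\theta+1\big)\le C,
\end{equation}
so $\pi$ is carried by $\cX_+\times E$. For $f$ smooth on $\R^d\times E$, we have $\LL_Kf=\LL f+\cO(1/K)$ on $\cX\times E$. Thus \eqref{identity} gives $\theta^{-1}m(\LL f)=\cO(K^{-1}+z+\theta^{-1})$, and $\pi(\LL f)=0$.

Echeverr\'ia's theorem \cite[Theorem 4.9.17]{ek} says that such a law is the marginal of a stationary solution of the martingale problem for $\LL$. This problem is well posed, so $\pi\in\Pi$. In particular $\Pi$ is not empty.

\smallskip\noindent\textbf{Step 3: the limit of the remainder.} Let $p_a<\infty$. By Proposition \ref{prop:q}, $K^{p_a}f^K_a$ converges to $\chi_aH_a$ with all derivatives away from $\{|x|_a=0\}$. So $K^{p_a}\LL_Kf^K_a-\LL(\chi_aH_a)$ tends to $0$ uniformly on the states of $\cX_+$ with $|x|_a\ge\varepsilon/2$.

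Split $m(\LL_Kf^K_a)$ by means of a continuous function which vanishes for $|x|_a\le\varepsilon/2$ and equals $1$ for $|x|_a\ge\varepsilon$. Weak convergence applies to the outer part, and \eqref{near} to the inner part. We let $K\to\infty$ and then $\varepsilon\to0$. Since \eqref{relation} converges absolutely, this gives
\begin{equation}\label{limit}
K^{p_a}m(\LL_Kf^K_a)=\big(\fc_a(\pi)+o(1)\big)\theta+\cO\Big(\mu\big(|x|_a^{-s_a}\big)\Big).
\end{equation}
Let $\fc(\pi)=\sum_{a:p_a=p}\fc_a(\pi)$. Inserting \eqref{limit} in \eqref{balance} and using $\theta\ge cK^p$, we arrive at
\begin{equation}\label{master}
1-\mu(f^K)=\big(\zeta+\fc(\pi)+o(1)\big)K^{-p}\theta.
\end{equation}

\smallskip\noindent\textbf{Step 4: conclusion.} By \ref{H6} and Theorem \ref{thm:relation}, we have $\fc(\pi)>0$. Suppose that $\E_{\mu_K}[T]=\infty$ along some sequence. We could then choose $z_K\in(0,K^{-p-1})$ so small that $\theta\ge K^{p+1}$, which contradicts \eqref{master}. Hence, for large $K$, we may take $z=0$ and $\theta=\E_\mu[T]$.

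Every sequence of admissible laws has a subsequence along which \eqref{master} holds with $\zeta=0$. This proves \eqref{order}, and also \eqref{mean} when $\Pi=\{\pi\}$. Lemma \ref{lem:out} then gives $\PP_\mu(T\neq T_0)\le P_{\rm out}\le\e^{-cK}$.

Next take $z=\zeta K^{-p}$ with $\zeta>0$, and a subsequence along which $\mu(f^K)$ tends to some $\bar f$. By \eqref{mass} and \eqref{master},
\[
\E_\mu\big[\e^{-\zeta T/K^p}\big]=1-z\theta\longrightarrow\bar f+(1-\bar f)\frac{\fc}{\fc+\zeta}.
\]
The continuity theorem for Laplace transforms gives \eqref{law}.

Finally, suppose that the initial densities are bounded below. Then $\mu(f^K)\to0$, $\mu(f^K_a)=\cO(K^{-p_a})$ and $\mu(|x|_a^{-s_a})=\cO(1)$. With $z=0$, equations \eqref{Pa} and \eqref{limit} give $P_a=(\fc_a+o(1))K^{-p_a}\theta$. Together with \eqref{mean}, this is \eqref{loser}. \qed

\begin{remark}\label{rem:necessary}
Steps 1 to 3 use only \ref{H1}--\ref{H5} and $p<\infty$. Suppose that $\Pi=\{\pi\}$ and that the second part of \ref{H6} fails. Then $\fc(\pi)=0$, and \eqref{master} with $\zeta>0$ shows that $T/K^p\to\infty$ in probability whenever $\mu(f^K)\to0$.
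\end{remark}

\begin{remark}\label{rem:T0}
Suppose that, uniformly over all states in $\cP$, the mean time until the process enters $\{W\le-\eta\}$ or loses a species at risk is $\cO(K^p)$. Then $\E_\mu[T_0]=\E_\mu[T]+o(1)$ for admissible $\mu$. Indeed, let $t^*$ be the supremum of $\E[T_0\wedge t]$ over all initial states. The strong Markov property gives $t^*\le CK^p+\e^{-cK}t^*$. So $t^*\le CK^p$ uniformly in $t$, and $\E_\mu[T_0-T]\le C\e^{-cK}K^p$.
\end{remark}

\subsection{Proof of Corollary \ref{cor:qsd}}

Every law on the states of $\cX_+$ is now admissible. For $\mu=\nu_K$ and $z=0$, we have $\theta=1/\lambda_0(K)$ and $m/\theta=\nu_K$. Step 2 above shows that $\nu_K\to\pi$. By \eqref{tight}, $\nu_K(f^K)=\cO(K^{-p/2})$. So \eqref{mean} gives $K^p\lambda_0(K)\to\fc$. \qed

\appendix

\section{Proof of the distortion estimate}\label{app:distortion}

We prove Lemma \ref{lem:distortion}. First, for every $k\ge1$,
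\begin{equation}\label{Yder}
|D_y^kY_r|\le C_k\e^{-\gamma r}.
\end{equation}
For $k=1$ this is \ref{H4}. For $k\ge2$, the derivative $D_y^kY$ solves the variational equation with zero initial value and a forcing term. Each term of the forcing contains at least two derivatives of $Y$ of lower order, so it is $\cO(\e^{-2\gamma r})$ by induction. The propagator from $r'$ to $r$ is $\cO(\e^{-\gamma(r-r')})$ by \ref{H4}, and \eqref{Yder} follows.

For $r\in[0,t]$, let $v_i(r)$ be the probability, given the path, that an individual of type $i$ alive at time $r$ has a living descendant (possibly itself) at time $t$. The backward equation of the branching process is
\begin{equation}\label{backward}
-\dot v(r)=\Psi(v(r),Y_r,\xi_r),\qquad v(t)=(1,\dots,1),
\end{equation}
where
\[
\Psi_i(v,y,\xi)=\sum_{\ell:\,\ell'+\ve_i\ge0}b_{\ell,i}(y,\xi)\Big(1-\prod_j(1-v_j)^{\ell'_j+\delta_{ij}}-v_i\Big).
\]
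The vector $w(r)=(M_tM_r^{-1})^{\intercal}(1,\dots,1)$ solves \eqref{backward} with $\Psi(w)=A^{\intercal}w$. We treat the two cases together, and we want bounds at $r=0$. On $[0,1]^I$ in the first case, and on $\R_+^I$ in the second, we have:
\begin{enumerate}[(a)]
\item $\partial_{v_j}\Psi_i\ge0$ for $j\neq i$;
\item $D_v\Psi(v)v\le\Psi(v)$ componentwise;
\item $|D_y^k\Psi(v)|\le C_k|v|$ for $k\ge0$;
\item $\Psi_i(v)\ge-Cv_i+c\sum_{j\neq i}A_{ji}v_j$.
\end{enumerate}
Property (b) holds because $\lambda\mapsto\Psi_i(\lambda v)$ is concave on $[0,1]$ and vanishes at $0$. Property (d) follows from $1-\prod_j(1-v_j)^{k_j}\ge v_{j'}$ whenever $k_{j'}\geq1$.

\smallskip\noindent\textbf{Step 1: the components of $v(r)$ are comparable.} If $t-r\le1$, then (c) and (d) give $v_i(r)\asymp1$. Suppose that $t-r>1$. By \ref{H3} and compactness there is $c>0$ such that, for each $(y,\xi)$, the off-diagonal entries of $A^{\intercal}$ larger than $c$ form a strongly connected graph. There are finitely many graphs on $I$. So one of them, with adjacency matrix $N$, occurs on a subset of $[r,r+1]$ of measure at least $c$. By (d),
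\[
v(r)\ge\e^{-C}\e^{cN}v(r+1).
\]
All entries of $\e^{cN}$ are positive, so $v_i(r)\ge c|v(r+1)|$. By (c), $|v(r)|\le C|v(r+1)|$. Thus $|v(r)|\le Cv_i(r)$ in all cases.

\smallskip\noindent\textbf{Step 2: derivatives.} We show by induction on $k\ge1$ that each partial derivative $h$ of $v$ of order $k$ in $y$ satisfies $|h_i(r)|\le C_k\e^{-\gamma r}v_i(r)$. Differentiating \eqref{backward} gives
\[
-\dot h=D_v\Psi\,h+\phi,\qquad h(t)=0.
\]
Each term of $\phi$ either contains a derivative of $v$ of order between $1$ and $k-1$, or is a derivative of $\Psi$ in $y$ alone, multiplied by derivatives of $Y_r$. In the first case the other factors are bounded, since either $v$ is bounded or $\Psi$ is linear. By the induction hypothesis, (c), \eqref{Yder} and Step 1, we get $|\phi_i(r)|\le C\e^{-\gamma r}v_i(r)$.

With the same constant $C$, let $\bar h(r)=C\gamma^{-1}\e^{-\gamma r}v(r)$. By (b),
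\[
-\dot{\bar h}=C\gamma^{-1}\e^{-\gamma r}\Psi(v)+C\e^{-\gamma r}v\ge D_v\Psi\,\bar h\pm\phi.
\]
By (a), the linear equation preserves order backwards in time. Hence $\pm h\le\bar h$, which completes the induction.

In particular $\log v_i(0)$ is uniformly Lipschitz on the compact convex set $\cY$. Its values at $y$ and $\tilde y$ thus differ by at most $C$, and the lemma follows. \qed

\section{Checking the assumptions in the examples}\label{app:examples}

In each example \ref{H2} and \ref{H3} can be read off the rates. Since $Q$ is constant, any two stationary laws can be realized with the same path of the environment. They coincide if the time average of the distance between the two solutions $x_t$ and $x'_t$ tends to zero almost surely.

\subsection{Multigroup SIS epidemics}

We take $\cP=\cX=[0,1]^d$. There are no residents. Since $F(x,\xi)\le A(\xi)x$, we have $x_t\le M_tx_0$. As $g(p+1)>0$, there are paths along which $|M_tx_0|$ becomes arbitrarily small. This gives \ref{H6}.

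Uniqueness of $\pi$ is known \cite{bes}; here is a short argument. By irreducibility, all coordinates are positive under $\pi\in\Pi$. Let $\Delta=\max_i|\log(x_i/x'_i)|$. If $x_i=\e^\Delta x'_i$, then $(Bx)_i/x_i\le(Bx')_i/x'_i$, so that
\[
\frac{\mathrm d}{\mathrm dt}\log\frac{x_i}{x'_i}\le-(1-\e^{-\Delta})(Bx)_i.
\]
By symmetry, $\Delta$ is non-increasing and $\dot\Delta\le-c\,\e^{-\Delta_0}(1-\e^{-\Delta})\min_jx_j$. By stationarity, $\int_0^\infty\min_jx_j\dd t=\infty$ almost surely. Hence $\Delta\to0$.

\subsection{SIRS epidemics}

We take for $\cP=\cX$ the triangle $\{u,y\ge0,\ u+y\le1\}$, and $\cY=[0,1]$. Here $Y_t=\e^{-\omega t}y$ and $A=B(\xi)(1-y)-1$. So $\Lambda=\overline B-1$ and, by the Feynman--Kac formula, $g(s)$ is the principal eigenvalue of $Q-s\,\mathrm{diag}(B-1)$. This gives the value of $p$. In environment $2$ we have $u_t\to0$, whence \ref{H6}.

Every $\pi\in\Pi$ is carried by the open triangle. For uniqueness we use a theorem of Bakhtin and Hurth \cite[Theorem 1]{bh}. It concerns smooth, forward complete vector fields on a manifold, switched at constant positive rates. It implies that there is at most one stationary law if the fields span the tangent space at some point which can be approached from every initial point.

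In environment $1$, the endemic equilibrium $(u_*,y_*)$ attracts the open triangle, as the Lyapunov function $u-u_*\log u+B(1)(y-y_*)^2/2$ shows. The points of its forward orbit in environment $2$ can therefore be approached from everywhere. For small positive times this orbit satisfies $\dot y=u-\omega y\neq0$. Since $F(\cdot,1)-F(\cdot,2)$ is a non-zero multiple of $(1,0)$, the two fields are independent there.

\subsection{Lotka--Volterra competition}

The macroscopic process belongs to the family of switched competition systems studied in \cite{bl}. We take $\cP=\R_+^2$, $W=(|x|-\varepsilon)(|x|-R)$ and $\cY_a=[\varepsilon/2,2R]$, with $\varepsilon$ small and $R$ large. Then \ref{H1} holds. When species $1$ is rare, $1/Y_t$ solves a linear equation, and
\[
\partial_yY_t=\Big(\frac{Y_t}y\Big)^2\e^{-\int_0^tr_2(\xi_r)\dd r},\qquad M_t=\Big(\frac{Y_t}y\Big)^{\alpha_{12}/\alpha_{22}}\e^{\int_0^t\rho_1(\xi_r)\dd r}.
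\]
This gives \ref{H4}, the equality $\Lambda_1=\overline\rho_1$, and the formula for $g_1$. It also shows that $p_1<\infty$ if and only if $\rho_1$ takes a negative value.

The inequalities $\overline\rho_1,\overline\rho_2>0$ imply $\det\alpha>0$. Choose $k$ with $\alpha_{21}/\alpha_{11}<k<\alpha_{22}/\alpha_{12}$. Then
\[
\frac{\mathrm d}{\mathrm dt}\Big(k\Big|\log\frac{x_1}{x'_1}\Big|+\Big|\log\frac{x_2}{x'_2}\Big|\Big)\le-c|x-x'|.
\]
So $\int_0^\infty|x_t-x'_t|\dd t<\infty$, and $\pi$ is unique.

Let $p_1<\infty$. The function in \eqref{lv} belongs to $\cS_{p_1}$ and is annihilated by $\LA$. By Proposition \ref{prop:liouville}, it equals $H_1$ for a suitable normalization of $h_1$. On all of $\cX_+$ it satisfies $\LL H_1=p_1\alpha_{22}^{-1}(\det\alpha)\,x_1H_1$. The function $(1-\chi_1)H_1$ and its image under $\LL$ are bounded, so \eqref{stationary} gives the formula for $\fc_1$. In particular $\fc_1>0$. The same holds for species $2$, and Theorem \ref{thm:relation} yields \ref{H6}.

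It remains to check the condition of Remark \ref{rem:T0}, with $\eta$ small. For $|x|\ge R/2$, convexity gives $\LL_K(1/|x|)\ge-(F_1+F_2)/|x|^2\ge c$. The mean time to come down is therefore bounded. For $0<|x|\le2\varepsilon$, put $N=K|x|$. The total birth rate exceeds the total death rate by at least $cN$, and both are at most $CN$. Hence $\LL_K\log(N+L)\ge c$ for a large constant $L$. The mean time to grow or to lose a species is therefore $\cO(\log K)$.

\end{document}
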